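\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}
\allowdisplaybreaks

\let\al=\alpha
\let\pa=\partial
\let\ep=\varepsilon
\def\R{\mathbf R}
\def\bu{\mathbf u}
\def\bU{\mathbf U}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cM{\mathcal M}
\def\cD{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A pressure criterion for the steady Prandtl expansion]
{A pressure criterion for the validity of the steady Prandtl expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider bounded families of 2-D steady Navier--Stokes flows which converge away from a wall and have an attached inflow. We prove that, if the pressure gradient is bounded, the Prandtl expansion holds up to the separation point, skin friction included. Reverse flow is not excluded by assumption, and no downstream boundary condition is imposed. If the vorticity has the Prandtl size and the normal velocity converges uniformly, a $C^\alpha$ bound of the pressure with $\alpha>\frac23$ suffices. We also prove that the expansion cannot be carried across a Goldstein singularity.
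\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the steady Prandtl equation
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
&u^P\pa_xu^P+v^P\pa_Yu^P-\pa_Y^2u^P=-p'(x),\qquad \pa_xu^P+\pa_Yv^P=0,\\
&u^P|_{Y=0}=v^P|_{Y=0}=0,\qquad \lim_{Y\to+\infty}u^P(x,Y)=U(x),
\end{aligned}
\right.
\end{equation}
where $UU'+p'=0$, and the steady Navier--Stokes equations
\begin{equation}\label{eq:NS}
\bu^\nu\cdot\nabla\bu^\nu+\nabla P^\nu=\nu\Delta\bu^\nu,\qquad {\rm div}\,\bu^\nu=0,\qquad \bu^\nu|_{y=0}=0 .
\end{equation}
Here $\bu^\nu=(u^\nu,v^\nu)$, and we write $\omega^\nu=\pa_yu^\nu-\pa_xv^\nu$.

Let $\cK$ be the set of functions $u_0\in C_b^{2,\gamma}([0,+\infty))$, $\gamma>0$, which are positive for $Y>0$ and satisfy
\[
u_0(0)=0,\quad u_0'(0)>0,\quad u_0(+\infty)=U(0),\quad u_0''(Y)-p'(0)=O(Y^2).
\]
The basic existence result is due to Oleinik \cite[Theorem 2.1.1]{OS}.

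\begin{theorem}\label{thm:olei}
Let $p$ be smooth and $U>0$ on $[0,X]$, and let $u_0\in\cK$. Then \eqref{eq:P} with $u^P(0,\cdot)=u_0$ has a solution on a maximal interval $[0,x^*)$, $0<x^*\le X$, such that on $[0,X']\times[0,+\infty)$, for every $X'<x^*$,
\begin{itemize}
\item[1.] $u^P,\pa_Yu^P,\pa_Y^2u^P$ are bounded and continuous, and $\pa_xu^P,v^P$ are locally bounded and continuous;
\item[2.] $u^P>0$ for $Y>0$, $\pa_Yu^P(x,0)>0$, and $u^P\to U$ uniformly as $Y\to+\infty$.
\end{itemize}
If $p'\le0$, then $x^*=X$.
\end{theorem}

In the von Mises variables $\psi=\int_0^Yu^P$, $w(x,\psi)=(u^P)^2$, one has
\begin{equation}\label{eq:VM}
w_x-\sqrt w\,w_{\psi\psi}=-2p',\qquad w_\psi=2\pa_Yu^P,\qquad \sqrt w\,w_{\psi\psi}=2\pa_Y^2u^P .
\end{equation}

Wang and Zhang \cite{WZ} proved that Oleinik's solution is smooth up to the wall when $p'\le0$. They listed separation and the vanishing viscosity limit as the two other main problems for \eqref{eq:P}. We address these in the following form.

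\begin{itemize}
\item {\bf Problem 1.} Which solutions of \eqref{eq:NS} are described by Oleinik's solution when $\nu$ is small?
\item {\bf Problem 2.} Can the terms neglected in \eqref{eq:P} remove the singularity at $x^*$, so that a thin layer continues downstream?
\end{itemize}

For Problem 1, the Prandtl expansion has been justified by Guo and Iyer \cite{GI}, G\'erard-Varet and Maekawa \cite{GM}, Gao and Zhang \cite{GZ}, and Iyer and Masmoudi \cite{IM}. These works construct a solution near an approximate one, for suitable boundary conditions and layers. They do not apply to a solution which is not already known to be close to the ansatz. For such solutions, the criteria of Kato \cite{Ka} and of Temam and Wang \cite{TW} give the convergence to the Euler flow in the unsteady case, but they do not describe the layer. The closest earlier results are the conditional justifications of \eqref{eq:P} by Nickel \cite{Ni} and Fife \cite{F1,F2}, which use the maximum principle. To our knowledge, they require a priori information on the velocity, such as the absence of reverse flow or bounds for the neglected terms.

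For Problem 2, Goldstein \cite{Go} predicted that $\pa_Yu^P(x,0)\sim C\sqrt{x^*-x}$. Dalibard and Masmoudi \cite{DM} proved this law for a class of data. Shen, Wang and Zhang \cite{SWZ} proved separation for a larger class, and Duong, Ghoul, Iyer and Maekawa \cite{DGIM} constructed solutions with other rates. Stewartson \cite{St} argued by formal asymptotics that Goldstein's singularity is not removable.

Let us describe our setting. Put
\[
D=(-1,X)\times(0,1),\qquad D_0=(-1,X)\times[0,1).
\]
Let $(\bu^E,P^E)$ be a smooth steady Euler flow in $\overline D$ with $\bu^E(x,0)=(U(x),0)$, $U>0$, and let $p(x)=P^E(x,0)$. For $u_0\in\cK$ we set
\[
u^a(x,y)=u^E(x,y)-U(x)+u^P\Big(x,\frac y{\sqrt\nu}\Big),\qquad m=\min\Big\{\frac y{\sqrt\nu},1\Big\}.
\]
We consider any smooth solutions of \eqref{eq:NS} in $D_0$, with $\nu\to0$ along a sequence, such that
\begin{itemize}
\item[(A1)] $|\bu^\nu|\le M$, and $(\bu^\nu,P^\nu)\to(\bu^E,P^E)$ locally uniformly in the open set $D$;
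\item[(A2)] $\sup_{0<y\le1/2}m^{-1}|u^\nu(0,y)-u^a(0,y)|\to0$.
\end{itemize}
Thus the flow converges away from the wall and has the Prandtl form at the single station $x=0$. Our main result says that one bound on the pressure propagates this form all the way to $x^*$.

\begin{theorem}\label{thm:lip}
Assume {\rm(A1)}, {\rm(A2)} and $\|\nabla P^\nu\|_{L^\infty(D)}\le M$. Then for every $X'<x^*$,
\begin{equation}\label{eq:main}
\sup_{[0,X']\times(0,1/2]}\Big(\frac{|u^\nu-u^a|}{m}+|v^\nu-v^E|\Big)\longrightarrow0 .
\end{equation}
In particular, for small $\nu$ there is no reverse flow in a fixed strip $[0,X']\times(0,h]$, and
\[
\sqrt\nu\,\pa_yu^\nu(x,0)\longrightarrow\pa_Yu^P(x,0)\quad\text{uniformly on }[0,X'].
\]
\end{theorem}

There is no smallness, monotonicity or concavity assumption, and $p'$ may have any sign. The thickness of the layer and the direction of the flow in it are conclusions of the theorem. It will follow from a more precise statement.

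\begin{theorem}\label{thm:holder}
The conclusions of Theorem \ref{thm:lip} hold under {\rm(A1)}, {\rm(A2)} and
\begin{itemize}
\item[(H)] $P^\nu$ is bounded in $C^\al(\overline D)$ for some $\al>\frac23$; on compact subsets of $D_0$, $\sqrt\nu\,\omega^\nu$ is bounded and $v^\nu\to v^E$ uniformly.
\end{itemize}
\end{theorem}

The exponent $\frac23$ is that of triple deck theory. In Sychev's formal description of separation \cite{Sy}, the vorticity has the Prandtl size and reverse flow is caused by a pressure rise of order $\nu^{1/4}$ over a length $\nu^{3/8}$. Such a pressure is bounded in $C^{2/3}$ and in no smaller H\"older space.

We turn to Problem 2. We say that $x^*<X$ is a \emph{Goldstein point} if $p'(x^*)>0$ and, for some $c>0$ and all small $\psi>0$,
\begin{equation}\label{eq:G}
\liminf_{x\to x^*}w(x,\psi)^{3/2}\le\frac92p'(x^*)\psi^2-c\psi^3 .
\end{equation}
Goldstein's terminal profile $\frac12p'(x^*)Y^2+a_4Y^4+o(Y^4)$, $a_4<0$, satisfies \eqref{eq:G}. Indeed, for it $w^{3/2}-\frac92p'(x^*)\psi^2\sim\frac9{20}p'(x^*)^2a_4Y^8$, while $\psi^3=O(Y^9)$. Proposition \ref{prop:G} below verifies \eqref{eq:G} for a class of data which contains those of \cite{DM}.

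\begin{theorem}\label{thm:sep}
Make the assumptions of Theorem \ref{thm:lip} or of Theorem \ref{thm:holder}. Suppose that $u_0'\ge0$ and that $x^*<X$ is a Goldstein point. Then there is $t_0>0$ such that for every $z\in(x^*,x^*+t_0)$,
\begin{itemize}
\item[1.] $\limsup_{\nu\to0}\sup_{0\le y\le R\sqrt\nu}u^\nu(z,y)\le0$ for every $R>0$;
\item[2.] there are points $Z_\nu\to(z,0)$ with $\limsup_{\nu\to0}\pa_xP^\nu(Z_\nu)\le0<p'(z)$.
\end{itemize}
\end{theorem}

By the first assertion, no profile tending to $U$, with or without reverse flow, describes $u^\nu$ just after $x^*$. By the second, (A1), (A2) and the uniform convergence $\nabla P^\nu\to\nabla P^E$ cannot hold on a wall which extends beyond a Goldstein point.

The proofs rest on three facts. A bounded pressure gradient forces $|\omega^\nu|\le C\nu^{-1/2}$. At the scale $\nu^{3/4}$ the flow is then a Couette flow. Above that scale, the Bernoulli function corrected by $\pm\frac12\nu^{3/2}(\omega^\nu)^2$ obeys the comparison principle of \eqref{eq:VM}, from both sides. The maximum principle for the uncorrected Bernoulli function is classical (see \cite{GW}), but it leaves an error as large as the viscous term of \eqref{eq:VM}.

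Our results are criteria: we do not prove the pressure bound for a particular boundary value problem. The optimality of $\frac23$ is supported only by the formal argument above. Theorem \ref{thm:sep} does not exclude a thick detached layer whose pressure gradient is bounded but does not converge.

\section{Estimates of the vorticity and of the velocity}

From now on we drop the superscript $\nu$ and write
\begin{gather*}
\ep=\sqrt\nu,\qquad r=\ep^{3/2},\qquad Y=y/\ep,\qquad \Omega=\ep\omega,\qquad \Psi=\ep^{-1}\int_0^yu\,dy',\\
B=\tfrac12|\bu|^2+P,\qquad \cL=\bu\cdot\nabla-\nu\Delta,\qquad \nabla^\perp=(\pa_y,-\pa_x).
\end{gather*}
Then $\ep\nabla\Psi=(-v,u)$ and $\nu\Delta\Psi=\Omega$, and \eqref{eq:NS} gives
\begin{equation}\label{eq:B}
\nabla B=\Omega\nabla\Psi+\ep\nabla^\perp\Omega,\qquad \cL B=-\Omega^2,\qquad \cL\Omega=0 .
\end{equation}
A function of $(x,\psi)$ is regarded as a function of $(x,y)$ by setting $\psi=\Psi(x,y)$. For such a function $\Phi\in C^2$,
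\begin{equation}\label{eq:LPhi}
\cL\Phi=u\Phi_x-|\bu|^2\Phi_{\psi\psi}-\Omega\Phi_\psi-\nu\Phi_{xx}+2\ep v\Phi_{x\psi}.
\end{equation}
We will often use that $\cL f\ge0$ at an interior local maximum of $f$.

The first two lemmas show that the assumptions of Theorem \ref{thm:lip} imply (H). The first is proved by Bernstein's method.

\begin{lemma}\label{lem:vort}
If $|\bu|,|\nabla P|\le M$ in $D$, then $\Omega$ is bounded on compact subsets of $D_0$, uniformly in $\nu\le1$.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(D_0)$ with $0\le\zeta\le1$ and $\pa_y\zeta=0$ on $y=0$. For a constant $A>M$, let $Z$ be a maximum point on ${\rm supp}\,\zeta$ of
\[
Q=\tfrac12\zeta^2\Omega^2+A|\bu|+\tfrac A2|\bu|^2 .
\]
It suffices to bound $\zeta\Omega$ at $Z$, so we may assume $\zeta\Omega(Z)\ne0$.

On the wall, $\nu\omega_y=P_x$ and $|\bu|=|\omega|y+O(y^2)$. If $Z$ were on the wall, we would have $\pa_yQ(Z)=\zeta^2\omega P_x+A|\omega|>0$, which is impossible. If $\bu(Z)=0$, then $\nabla\bu(Z)\ne0$ gives $|\bu|$ a convex corner along some line through $Z$, which is also impossible. So $Z$ is interior and $Q$ is smooth near $Z$. There
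\begin{gather*}
\cL|\bu|\le|\nabla P|\le M,\qquad \cL\big(\tfrac12|\bu|^2\big)=-\bu\cdot\nabla P-\nu|\nabla\bu|^2\le M^2-\tfrac12\Omega^2,\\
\cL\big(\tfrac12\zeta^2\Omega^2\big)=\tfrac12\Omega^2\cL(\zeta^2)-\nu\zeta^2|\nabla\Omega|^2-4\nu\zeta\Omega\nabla\zeta\cdot\nabla\Omega\le C_1\Omega^2,
\end{gather*}
where $C_1$ depends only on $\zeta$ and $M$. Taking $A\ge4C_1$, we deduce from $\cL Q(Z)\ge0$ that $\Omega(Z)^2\le4(M+M^2)$.
\end{proof}

\begin{lemma}\label{lem:v}
If {\rm(A1)} holds and $|\nabla P|\le M$, then $v\to v^E$ uniformly on compact subsets of $D_0$.
\end{lemma}

\begin{proof}
Let $I\Subset I'\Subset(-1,X)$ be intervals. Take a smooth $\chi(x)\ge0$ which vanishes on $I$ and equals $M$ at the ends of $I'$. Fix $h\in(0,1)$. By (A1), $|v(x,h)|\le Ch$ on $I'$ for small $\nu$. Set
\[
\phi_\pm=\chi(x)+A\sqrt h\,(2\pm y/h).
\]
If $A$ is large, independently of $h$, then $\pm v\le\phi_\pm$ on the boundary of $I'\times[0,h]$. At a positive interior maximum of $\pm v-\phi_\pm$ we would have $\pm v>A\sqrt h$, and hence
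\[
0\le\cL(\pm v-\phi_\pm)=\mp P_y-u\chi'+\nu\chi''\mp Ah^{-1/2}v\le C-A^2<0 .
\]
Thus $|v|\le3A\sqrt h$ on $I\times[0,h]$ for small $\nu$. Since $h$ is arbitrary, the lemma follows from (A1).
\end{proof}

In the sequel we assume (A1), (A2) and (H). After lowering $\al$, interpolation allows us to assume that
\begin{equation}\label{eq:delta}
\delta_\nu:=\|P-P^E\|_{C^\al(\overline D)}\to0,\qquad \beta:=\tfrac32\al-1\in\big(0,\tfrac12\big).
\end{equation}
Fix a compact interval $I\subset(-1,X)$ containing in its interior all the values of $x$ that we consider. By (A1), $\ep\Psi\to\int_0^yu^E$ uniformly on $I\times[0,\frac12]$. Hence we can choose $h_\nu\to0$ so slowly that $h_\nu/\ep\to\infty$ and
\begin{equation}\label{eq:h}
\sup_{I\times[h_\nu,1/2]}|\bu-\bu^E|\to0,\qquad \inf_{x\in I}\Psi(x,h_\nu)\to+\infty .
\end{equation}
We work in the strip $S=I\times(0,h_\nu]$, and the symbol $o(\cdot)$ refers to $\nu\to0$, uniformly in $S$. In $S$ we have $|\Omega|\le C$, $v=o(1)$ and $P-p=o(1)$.

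\begin{lemma}\label{lem:kin}
In $S$ we have $|\bu|\le Cm$. Moreover, with $\ell=\min\{y,\ep\}$,
\[
|\bu(x',y)-\bu(x,y)|\le Cm\,\big(|x'-x|/\ell\big)^{1/2}\quad\text{if }|x'-x|\le\ell/2 .
\]
\end{lemma}

\begin{proof}
Extend $\ep\Psi$ by zero to $y<0$. By the no-slip condition the extension is $C^1$, and its Laplacian is $\omega1_{y>0}$. In a disc of fixed size centered on the wall, it is therefore the Newtonian potential of a function bounded by $C/\ep$, plus a harmonic function bounded by $C/\ep$. The gradient $K$ of the Newtonian kernel is homogeneous of degree $-1$, so that
\[
\int_{\R^2}|K(\xi+e)+K(\xi-e)-2K(\xi)|\,d\xi\le C|e| .
\]
It follows that $|\bu(x,y)+\bu(x,-y)-2\bu(x,0)|\le Cy/\ep$. The last two terms on the left vanish, and so $|\bu|\le Cm$.

In the disc of radius $\ell$ centered at $(x,y)$, we have $|\bu|+\ell|\omega|\le Cm$. The second assertion follows from the interior $W^{2,4}$ estimate for $\Delta(\ep\Psi)=\omega$ in this disc.
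\end{proof}

\begin{proposition}\label{prop:couette}
For every fixed $R>0$, we have in $S$
\begin{itemize}
\item[1.] $\bu(x',y)=\big(\Omega(x,0)Y,0\big)+o(Y)$ if $y\le Rr$ and $|x'-x|\le Rr$;
\item[2.] $v=o(m)$;
\item[3.] $u(x',y)-u(x,y)=o(m)$ if $|x'-x|\le Rr$.
\end{itemize}
\end{proposition}

\begin{proof}
It is enough to prove each assertion along a subsequence of an arbitrary sequence of points $(x_\nu,y_\nu)\in S$.

1. The functions
\[
\bU_\nu(\xi)=\ep^{-1/2}\bu(x_\nu+r\xi_1,r\xi_2),\qquad \Theta_\nu(\xi)=\ep^{-1}\big(P(x_\nu+r\xi_1,r\xi_2)-P(x_\nu,0)\big)
\]
solve \eqref{eq:NS} with viscosity $1$. By Lemma \ref{lem:kin} and (H), $|\bU_\nu|\le C\xi_2$ and $|\Theta_\nu|\le C\ep^\beta|\xi|^\al$. The equation $\Delta\bU_\nu={\rm div}(\bU_\nu\otimes\bU_\nu+\Theta_\nu{\rm Id})$ gives local $W^{1,q}$ bounds for every $q<\infty$. The local interior and boundary estimates for the Stokes system \cite[Sections IV.4 and IV.5]{Ga} then bound all derivatives. A subsequence converges smoothly on compact subsets of $\{\xi_2\ge0\}$ to a divergence free field $\bU$ with
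\[
\bU\cdot\nabla\bU=\Delta\bU,\qquad \bU|_{\xi_2=0}=0 .
\]
Let $f$ be the vorticity of $\bU$. On the wall $\nabla^\perp f=\Delta\bU=0$, so $f-f(0)$ has zero Cauchy data there. Since $\Delta f=\bU\cdot\nabla f$, unique continuation \cite[Section 17.2]{Ho} gives $f\equiv f(0)$. Then $\bU-(f(0)\xi_2,0)$ is divergence free and curl free and vanishes on the wall, so it is zero. The $C^1$ convergence gives the first assertion.

2. If $Y_\nu\ge1$, we use $v=o(1)$. If $y_\nu/r$ is bounded, we use the first assertion. In the remaining case $Y_\nu\le1$ and $y_\nu/r\to\infty$, set
\[
\bU_\nu(\xi)=Y_\nu^{-1}\bu(x_\nu+y_\nu\xi_1,y_\nu\xi_2).
\]
This solves \eqref{eq:NS} with viscosity $(r/y_\nu)^2\to0$. Its pressure oscillates on bounded sets by at most $Cy_\nu^\al Y_\nu^{-2}\le C\ep^\beta$. Moreover, $|\bU_\nu|\le C\xi_2$ and the vorticity is bounded. Thus a subsequence converges locally uniformly to a field $(U_1,U_2)$ bounded by $C\xi_2$, with
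\[
\pa_1(U_1U_2)+\pa_2(U_2^2)=0 .
\]
Testing with $(2-\xi_2)e^{-|\xi_1|/L}$ on $\{0<\xi_2<2\}$, we get
\[
J_L:=\iint U_2^2e^{-|\xi_1|/L}\le\frac CL\iint|U_2|e^{-|\xi_1|/L}\le C\sqrt{J_L/L}.
\]
Letting $L\to\infty$ gives $U_2=0$ in this strip. Hence $v(x_\nu,y_\nu)/Y_\nu\to0$.

3. This follows from the first assertion if $y_\nu/r$ is bounded, and from Lemma \ref{lem:kin} if $y_\nu/r\to\infty$.
\end{proof}

\section{Comparison in the von Mises variables}

In this section, we compare the Navier--Stokes flow with $w$ on any interval where it is known to be attached. For $\sigma=\pm1$ we set
\[
H_\sigma=B+\frac\sigma2\,\ep\,\Omega^2 .
\]
The following lemma is the key point. It assumes nothing on the derivatives of the pressure or on the direction of the flow.

\begin{lemma}\label{lem:contact}
Let $\Phi(x,\psi)$ be $C^2$. Suppose that $\sigma(H_\sigma-\Phi)$ has a local maximum at an interior point of $S$ where $\bu\ne0$. Then at this point
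\begin{equation}\label{eq:contact}
\sigma\big(u\Phi_x-|\bu|^2\Phi_{\psi\psi}\big)\le\frac{C\ep}{|\bu|^2}+\frac{C\ep|\Phi_x|}{|\bu|}+\nu|\Phi_{xx}|+2\ep|v||\Phi_{x\psi}|,
\end{equation}
where $C$ depends only on $\sup_S|\Omega|$.
\end{lemma}

\begin{proof}
Put $E=\nu|\nabla\Omega|$. By \eqref{eq:B}, $\cL H_\sigma=-\Omega^2-\sigma E^2/\ep$. Hence \eqref{eq:LPhi} and $\sigma\cL(H_\sigma-\Phi)\ge0$ give
\[
\sigma\big(u\Phi_x-|\bu|^2\Phi_{\psi\psi}\big)\le|\Omega||\Omega-\Phi_\psi|-\frac{E^2}\ep+\nu|\Phi_{xx}|+2\ep|v||\Phi_{x\psi}| .
\]
By \eqref{eq:B} again, the condition $\nabla H_\sigma=\nabla\Phi$ reads
\[
(\Omega-\Phi_\psi)\nabla\Psi=(\Phi_x,0)-\ep\nabla^\perp\Omega-\sigma\ep\Omega\nabla\Omega .
\]
Since $|\nabla\Psi|=|\bu|/\ep$, we infer that
\[
|\Omega-\Phi_\psi|\,|\bu|\le\ep|\Phi_x|+(1+|\Omega|)E .
\]
It remains to use $CE/|\bu|-E^2/\ep\le C^2\ep/(4|\bu|^2)$.
\end{proof}

Fix $X'<X''<x^*$ and put
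\[
s=s(\psi)=\frac\psi{1+\psi}.
\]
By Theorem \ref{thm:olei}, $w/s$ and $u^P/\min\{Y,1\}$ extend to positive continuous functions on the compact set $[0,X'']\times[0,+\infty]$. We write $a\simeq b$ if $a/b$ is bounded above and below by positive constants.

\begin{lemma}\label{lem:convert}
On a family of segments $\{x\}\times(0,h_\nu]$, $x\in[0,X']$, on which $u>0$, we have $u=(1+o(1))u^P(x,Y)$ if and only if $u^2=(1+o(1))w(x,\Psi)$.
\end{lemma}

\begin{proof}
By the continuity just noted, multiplying the second argument of $w$ or $u^P$ by $1+o(1)$ changes its value by a factor $1+o(1)$. If the first relation holds, then $\Psi=(1+o(1))\int_0^Yu^P$, which gives the second. If the second holds, then
\[
Y=\int_0^\Psi u^{-1}d\psi=(1+o(1))\int_0^\Psi w^{-1/2}d\psi,
\]
which gives the first.
\end{proof}

We need two regularizations. Let $\varphi\in C_c^\infty(0,1)$ be nonnegative with integral $1$. Given $\kappa\in(0,1)$, set
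\[
\tilde w(x,\psi)=\int w(x+\mu t,\psi)\varphi(t)\,dt,\qquad 0\le x\le\tfrac12(X'+X'').
\]
By \eqref{eq:VM}, the functions $w_x$, $w_\psi$ and $\sqrt w\,w_{\psi\psi}$ are bounded. Also $w(x+\mu t,\psi)/w(x,\psi)\to1$ uniformly as $\mu\to0$. Hence, for $\mu$ small depending on $\kappa$,
\begin{equation}\label{eq:wt}
\begin{gathered}
|\tilde w-w|\le\kappa s,\qquad |\tilde w_x+2p'-\sqrt w\,\tilde w_{\psi\psi}|\le\kappa,\\
|\tilde w_x|+s^{1/2}|\tilde w_{\psi\psi}|\le C,\qquad |\tilde w_{xx}|+|\tilde w_{x\psi}|\le C_\kappa .
\end{gathered}
\end{equation}

Next let $\pi(x)=P(x,0)-p(x)$, extended by constants to $\R$. We average it on the parabolic scale $s^{3/2}$:
\[
\Pi(x,\psi)=\int\pi\big(x-s^{3/2}t\big)\varphi(t)\,dt .
\]
An average of $\pi$ at scale $\ell$ differs from $\pi$ by $O(\delta_\nu\ell^\al)$, and its derivatives of order $j\ge1$ in $(x,\ell)$ are $O(\delta_\nu\ell^{\al-j})$. Therefore
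\begin{equation}\label{eq:Pi}
|\Pi-\pi|\le C\delta_\nu s^{1+\beta},\qquad |\pa_x^j\pa_\psi^k\Pi|\le C\delta_\nu s^{1+\beta-\frac32j-k}\quad(1\le j+k\le2).
\end{equation}

\begin{proposition}\label{prop:comp}
Let $c_0>0$ and $x_\nu\in[0,X']$. Assume that $u\ge c_0m$ in $[0,x_\nu]\times(0,h_\nu]$. Then
\[
u^2=(1+o(1))\,w(x,\Psi)\quad\text{in }[0,x_\nu]\times(0,h_\nu].
\]
\end{proposition}

\begin{proof}
We use parameters $\eta\in(0,1)$, $\kappa\in(0,\eta)$ and $R\ge2$. The constants $c,C$ do not depend on them, and $\nu$ is always taken small after they are fixed.

\smallskip
\emph{Step 1. The domain.} Let $x_1=x_\nu+r|\ln\eta|$. By Proposition \ref{prop:couette}, $u\ge\frac12c_0m$ for $0\le x\le x_1$. Together with Lemma \ref{lem:kin}, this gives
\[
u\simeq|\bu|\simeq m\simeq s^{1/2},\qquad w\simeq s\qquad\text{in }[0,x_1]\times(0,h_\nu].
\]
Consider the compact set
\[
\cD=\{0\le x\le x_1,\ 0<y\le h_\nu,\ \Psi\ge R\ep\},
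\]
on which $s\ge R\ep/2\ge\ep$. In $\cD$ we have $y^\al=o(s)$. This is clear if $Y\ge1$, and if $Y\le1$, then
\[
y^\al\le C\ep^\al s^{\al/2}\le C\ep^\beta s .
\]
Hence $P-p-\Pi=o(s)$ by \eqref{eq:Pi}. Also $v^2=o(s)$ by Proposition \ref{prop:couette}. Setting $\Phi^0=\frac12\tilde w+p+\Pi$, we obtain in $\cD$
\begin{equation}\label{eq:close}
\big|2(H_\sigma-\Phi^0)-(u^2-w)\big|\le C(\kappa s+\ep),\qquad |H_\sigma-\Phi^0|\le Cs .
\end{equation}

\smallskip
\emph{Step 2. The barrier.} Let $\rho=2s-s^{1+\beta}$, so that $s\le\rho\le2s$. Both $\rho$ and $\sqrt s$ are increasing concave functions of $\psi$ which vanish at $0$, and
\begin{equation}\label{eq:concave}
-s\rho''\ge cs^{\beta-1}\rho,\qquad -s(\sqrt s)''\ge cs^{-1}\sqrt s\qquad\text{for }\psi\le1 .
\end{equation}
Define $\Gamma=\Gamma_1+\Gamma_2+\Gamma_3$, where
\[
\Gamma_1=te^{Nx}\rho,\qquad \Gamma_2=Ae^{Nx}\sqrt{R\ep s},\qquad \Gamma_3=Ae^{(x-x_1)/r}\rho .
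\]
Here $A\ge1$ is large compared with the constant in \eqref{eq:close}, and $N\ge2$ is chosen below. Fix $\sigma$, and let $t\in\R$ be the least number for which $\sigma(H_\sigma-\Phi^0)\le\Gamma$ in $\cD$. We claim that $t\le\eta$ if $R$ is a large constant and $\kappa$ is small compared with $\eta$.

Suppose that $t>\eta$, and let $Z\in\cD$ be a point of equality. Then $Z$ is not on the boundary of $\cD$, for the following reasons.
\begin{itemize}
\item On $\Psi=R\ep$ we have $\Gamma_2\ge As$, and on $x=x_1$ we have $\Gamma_3\ge As$. So the inequality is strict there by \eqref{eq:close}.
\item On $x=0$ we have $u^2-w=o(s)$, by (A2) and Lemma \ref{lem:convert}; note that $u^E-U=O(y)=o(m)$ in $S$. On $y=h_\nu$ the same relation holds by \eqref{eq:h}. In both cases $|H_\sigma-\Phi^0|\le C(\kappa s+\ep)<\Gamma_1+\Gamma_2$.
\end{itemize}
Therefore Lemma \ref{lem:contact} applies at $Z$ with $\Phi=\Phi^0+\sigma\Gamma$.

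\smallskip
\emph{Step 3. The contact point.} At $Z$, \eqref{eq:close} gives $|u^2-w|\le2\Gamma+C(\kappa s+\ep)$. Since $|u\sqrt w-|\bu|^2|\le|u^2-w|+v^2$, it follows from \eqref{eq:wt} and \eqref{eq:Pi} that
\begin{align*}
\big|u\Phi^0_x-|\bu|^2\Phi^0_{\psi\psi}\big|&\le\tfrac12\big|u\sqrt w-|\bu|^2\big|\,|\tilde w_{\psi\psi}|+\tfrac12\kappa u+C\delta_\nu s^\beta\\
&\le C\big(s^{-1/2}\Gamma+\kappa s^\beta+\ep/s\big).
\end{align*}
Using $s\ge\ep$, the terms involving $\Phi^0$ on the right of \eqref{eq:contact} are bounded by
\[
C\ep s^{-1/2}+C_\kappa\ep s^{1/2}+C\delta_\nu s^\beta\le C\ep/s+\kappa s^\beta .
\]
Next, $0\le\Gamma_{xx}\le\Gamma_x/r$ and $0\le\Gamma_{x\psi}\le\Gamma_x/s$. So the terms involving $\Gamma$ on the right of \eqref{eq:contact} are bounded by
\[
C\Big(\frac\ep s+\sqrt{\frac\ep s}\Big)s^{1/2}\Gamma_x\le CR^{-1/2}u\Gamma_x\le\tfrac12u\Gamma_x
\]
for $R$ large. As $\Gamma_x\ge N\Gamma$, the inequality \eqref{eq:contact} becomes
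\begin{equation}\label{eq:key}
Ns^{1/2}\Gamma-s\Gamma_{\psi\psi}\le C_1\big(s^{-1/2}\Gamma+\kappa s^\beta+\ep/s\big),
\end{equation}
with $C_1$ independent of $N$.

Let $G=s^{\beta-1}(\Gamma_1+\Gamma_3)+s^{-1}\Gamma_2$, so that $G\ge s^{\beta-1}\Gamma$. The left side of \eqref{eq:key} is at least $\frac12Ns^{1/2}\Gamma+c_1G$. For $\psi\le1$ this follows from \eqref{eq:concave}, and for $\psi\ge1$ from $s\ge\frac12$. Since $\beta-1<-\frac12$, we can fix $N$ so large that
\[
C_1s^{-1/2}\le\tfrac12Ns^{1/2}+\tfrac12c_1s^{\beta-1}\qquad\text{for all }s\in(0,1).
\]
Then \eqref{eq:key} gives $G\le C(\kappa s^\beta+\ep/s)$. On the other hand, since $R\ep/s\le2$,
\[
G\ge\eta s^\beta+\sqrt{R\ep/s}\ge\eta s^\beta+\frac R2\cdot\frac\ep s .
\]
This is a contradiction if $R>2C$ and $\kappa<\eta/C$, and the claim is proved.

We now fix $R$. For $x\le x_\nu$ we have $\Gamma_3\le A\eta\rho$. Using both values of $\sigma$ and \eqref{eq:close}, we conclude that
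\begin{equation}\label{eq:outer}
|u^2-w|\le C\big(\eta+\sqrt{\ep/s}\big)s\qquad\text{in }\cD\cap\{x\le x_\nu\}.
\end{equation}

\smallskip
\emph{Step 4. The viscous sublayer.} For $y\ge r/\eta$ we have $s\ge c\ep/\eta^2$. If $\eta$ is small, such points with $x\le x_\nu$ lie in $\cD$, and \eqref{eq:outer} gives $|u^2-w|\le C\eta s$. For $y\le r/\eta$, Proposition \ref{prop:couette} and \eqref{eq:VM} give
\[
u^2=\big(2\Omega(x,0)+o(1)\big)\Psi,\qquad w=\big(2\pa_Yu^P(x,0)+o(1)\big)\Psi .
\]
Comparing the two descriptions at $y=r/\eta$, we find that
\[
|\Omega(x,0)-\pa_Yu^P(x,0)|\le C\eta+o(1).
\]
Hence $|u^2-w|\le(C\eta+o(1))s$ for all $0<y\le h_\nu$. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\section{Validity of the Prandtl expansion}

In this section, we prove Theorem \ref{thm:holder}. By Lemmas \ref{lem:vort} and \ref{lem:v}, it implies Theorem \ref{thm:lip}.

\begin{proof}[Proof of Theorem \ref{thm:holder}]
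Choose $c_0>0$ such that $u^P\ge2c_0\min\{Y,1\}$ for $0\le x\le X'$. By (A2), $u(0,y)\ge c_0m$ for $y\le h_\nu$ and small $\nu$. Let $x_\nu$ be the largest number in $[0,X']$ such that
\[
u\ge c_0m\quad\text{in }[0,x_\nu]\times(0,h_\nu].
\]
By Proposition \ref{prop:comp} and Lemma \ref{lem:convert}, $u=(1+o(1))u^P$ in this set. In particular, $u\ge\frac32c_0m$ there for small $\nu$. For each fixed $\nu$, the function $u/m$ extends continuously to $y=0$. By maximality, $x_\nu=X'$.

Since $u^E-U=o(m)$ in $S$, we have shown that $u-u^a=o(m)$ in $[0,X']\times(0,h_\nu]$. For $h_\nu\le y\le\frac12$, the same relation follows from \eqref{eq:h} and $h_\nu/\ep\to\infty$. The convergence of $v$ is part of (H). This proves \eqref{eq:main}.

Finally, $u^a\ge cm$ in a fixed strip along the wall, which excludes reverse flow. Letting $y\to0$ in \eqref{eq:main} gives the convergence of the wall shear.
\end{proof}

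\section{The profile at the separation point}

In this section, we consider only Oleinik's solution, which is smooth for $x,\psi>0$. We write
\[
g=p',\qquad q=\sqrt w,\qquad \tau=\pa_Yu^P=qq_\psi,\qquad \theta=\pa_Y^2u^P=q\tau_\psi,\qquad k=g-\theta=-\tfrac12w_x .
\]
Differentiating \eqref{eq:VM}, we get
\begin{equation}\label{eq:M}
\cM\tau=0,\qquad \cM k=g',\qquad\text{where }\cM=\pa_x-q\,\pa_\psi^2-\frac\theta w .
\end{equation}
Also $k(x,0)=0$, by \eqref{eq:P} at the wall. Versions of the following lemma are in \cite{OS,DM,SWZ}.

\begin{lemma}\label{lem:sign}
If $u_0'\ge0$, then $\tau\ge0$. If $u_0''\le g(0)$ and $g'\ge0$ on $[0,x^*]$, then $k\ge0$.
\end{lemma}

\begin{proof}
Fix $X'<x^*$. A direct computation gives
\[
\cM(1+Kq+\psi)=\frac1w\Big[K(\tau^2-gq)-\theta(1+Kq+\psi)\Big].
\]
On $[0,X']$, $\theta$ is bounded, and $\tau\ge c>0$ near $\psi=0$. So for $K$ large this expression is positive near $\psi=0$, and elsewhere it is at least $-C(1+\psi)$. Hence $F=e^{Nx}(1+Kq+\psi)$ satisfies $\cM F>0$ for $N$ large.

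Let $f$ be $\tau$ or $k$. It is bounded and continuous, nonnegative on $\{x=0\}\cup\{\psi=0\}$, and $\cM f\ge0$. If $\inf f/F=-\mu<0$, then $f+\mu F$ has a zero minimum at a point with $x,\psi>0$. This contradicts $\cM(f+\mu F)>0$.
\end{proof}

\begin{proposition}\label{prop:G}
Assume that $u_0'\ge0$, $u_0''\le p'(0)$, and that $p'>0$, $p''\ge0$ on $(0,x^*]$. If $x^*<X$ and $\pa_Yu^P(x,0)\to0$ as $x\to x^*$, then $x^*$ is a Goldstein point.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:sign}, $w$ is nondecreasing in $\psi$ and nonincreasing in $x$. So it has a limit $w(x^*,\psi)\le w(0,\psi)\le C\psi$. If this limit vanishes at some $\psi>0$, then \eqref{eq:G} is obvious. Otherwise \eqref{eq:VM} is locally uniformly parabolic in $(0,x^*]\times(0,\infty)$, and $w$ is smooth there. Moreover $k>0$ there. Indeed, a zero of $k$ would give $w_x\equiv0$ for small $x$ by the strong maximum principle, and then $U$ would be constant near $0$.

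Fix $0<x_0<x_1<x^*$, and let
\[
\phi=a\big(\psi+\psi^{5/4}-(x_1-x)_+\big)\quad\text{in }[x_0,x^*)\times[0,\psi_0].
\]
Since $q\ge c\psi^{1/2}$ near the wall for $x\le x_1$, we can choose $\psi_0$ so small that $\phi_x-q\phi_{\psi\psi}\le0$ and $\phi(x_0,\cdot)\le0$. Then we choose $a>0$ so small that $\phi\le g(x_0)$, and $\phi\le k$ on $\psi=\psi_0$. Wherever $k<\phi$ we have $\theta>0$, and so $k_x-qk_{\psi\psi}\ge0$ by \eqref{eq:M}. The maximum principle gives $k\ge\phi$. In particular,
\[
\theta\le g-a\psi\quad\text{in }[x_1,x^*)\times[0,\psi_0].
\]

We integrate $(\tau^2)_\psi=2\theta q_\psi$ from the wall and let $x\to x^*$. With $g_*=g(x^*)$, we obtain at $x=x^*$
\[
\tau^2\le2g_*q-2a\int_0^\psi\psi'\,dq(\psi').
\]
Put $Q=\big(\frac2{9g_*}\big)^{1/2}q^{3/2}$, so that $Q(0)=0$ and $Q'=\tau/\sqrt{2g_*q}$. We first get $Q'\le1$, and hence $Q\le\psi$. Thus $\int_0^\psi\psi'\,dq\ge\frac25Qq$, which gives $Q'\le1-aQ/(5g_*)$. Therefore $Q\le\psi-c\psi^2$ for small $\psi$, and \eqref{eq:G} follows.
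\end{proof}

\section{Breakdown beyond the separation point}

In this section, we prove Theorem \ref{thm:sep}. We use the method of half-relaxed limits of Barles and Perthame \cite{BP}, in the von Mises variables.

Fix $\bar X\in(x^*,X)$, and take $I$ with $[0,\bar X]$ in its interior. For $0<x<\bar X$ and $\psi\in\R$, let $\bar w(x,\psi)$ be the supremum of $\limsup u_+(x_\nu,y_\nu)^2$ over all subsequences of $\nu$ and all points such that
\[
0\le y_\nu\le h_\nu,\qquad x_\nu\to x,\qquad \limsup\Psi(x_\nu,y_\nu)\le\psi .
\]
We set $\bar w=0$ if there are none. Then $0\le\bar w\le M^2$, and $\bar w$ is nondecreasing in $\psi$. By a diagonal argument, $\bar w$ is upper semicontinuous, and the supremum is attained when it is positive. By Section 4 and Lemma \ref{lem:sign},
\begin{equation}\label{eq:before}
\bar w(x,\psi)\le w(x,\psi)\qquad\text{for }0<x<x^*,\ \psi>0 .
\end{equation}

\begin{lemma}\label{lem:sub}
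Let $\mathcal R=\{a\le x\le b,\ \psi_-(x)\le\psi\le\psi_+(x)\}$, where $0<a<b<\bar X$ and $\psi_\pm$ are continuous. Let $W\in C^2(\mathcal R)$ be positive, with
\[
W_x-\sqrt W\,W_{\psi\psi}+2p'\ge0 .
\]
If $\bar w\le W$ on $x=a$ and on $\psi=\psi_\pm(x)$, then $\bar w\le W$ in $\mathcal R\cap\{x<b\}$.
\end{lemma}

\begin{proof}
We first show that if $\phi\in C^2$ and $\bar w-\phi$ has a local maximum at a point $(x_0,\psi_0)$ where $\bar w>0$, then
\begin{equation}\label{eq:visc}
\phi_x-\sqrt{\bar w}\,\phi_{\psi\psi}+2p'\le0\quad\text{at }(x_0,\psi_0).
\end{equation}
We may assume that the maximum is zero and is strict in the closed square of half side $\varrho$ about $(x_0,\psi_0)$. Take points $Z_\nu$ which realize $\bar w(x_0,\psi_0)$, and put
\[
d_\nu=(\psi_0-\Psi(Z_\nu))_+,\qquad \Phi(x,\psi)=\tfrac12\phi(x,\psi+d_\nu)+p(x).
\]
Let $Z'_\nu$ maximize $H_{+1}-\Phi$ on the compact set
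\[
\{0\le y\le h_\nu,\ u\ge0,\ |x-x_0|\le\varrho,\ |\Psi+d_\nu-\psi_0|\le\varrho\}.
\]
In $S$ we have $2(H_{+1}-p)=u^2+o(1)$. Comparison with $Z_\nu$ shows that the maximum is at least $o(1)$. Since $d_\nu\ge0$, the definition of $\bar w$ and the strictness then force
\[
(x,\Psi+d_\nu)\to(x_0,\psi_0),\qquad u^2\to\bar w(x_0,\psi_0)>0\qquad\text{at }Z_\nu' .
\]
In view of \eqref{eq:h} and the no-slip condition, $Z'_\nu$ is an interior maximum point. Passing to the limit in \eqref{eq:contact} gives \eqref{eq:visc}.

Now suppose that $\bar w>W$ at some point of $\mathcal R$ with $x<b$. For small $\mu>0$, the function
\[
e^{-Nx}(\bar w-W)-\frac\mu{b-x}
\]
has a positive maximum $\mu_0$, attained at an interior point. We apply \eqref{eq:visc} there to $\phi=W+e^{Nx}\big(\mu_0+\frac\mu{b-x}\big)$, and obtain
\[
N(\bar w-W)\le\big(\sqrt{\bar w}-\sqrt W\big)W_{\psi\psi}\le(\bar w-W)\max_{\mathcal R}\frac{|W_{\psi\psi}|}{\sqrt W}.
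\]
This is false for $N$ large.
\end{proof}

\begin{lemma}\label{lem:terminal}
With $g_*=p'(x^*)$, we have $\bar w(x^*,\psi)^{3/2}\le\frac92g_*\psi^2-c\psi^3$ for small $\psi>0$. In particular, $\bar w(x^*,\psi)=0$ for $\psi\le0$.
\end{lemma}

\begin{proof}
Fix $\psi_0,\varrho>0$, and put $K=M/\varrho^2$. Take $x_0<x^*$ close to $x^*$ and $\mu>\sqrt{w(x_0,\psi_0+\varrho)}$. The function
\[
W=\Big(\frac{\mu+K(\psi-\psi_0)^2}{1-6K(x-x_0)}\Big)^2
\]
satisfies $W_x\ge\sqrt W\,W_{\psi\psi}$, and $p'>0$ near $x^*$. Moreover, $W\ge M^2$ on $|\psi-\psi_0|=\varrho$. By \eqref{eq:before} and monotonicity, $W\ge\bar w$ on $x=x_0$, $|\psi-\psi_0|\le\varrho$. Lemma \ref{lem:sub} therefore gives
\[
\bar w(x^*,\psi_0)\le\frac{w(x_0,\psi_0+\varrho)}{\big(1-6K(x^*-x_0)\big)^2}.
\]
We take the lower limit as $x_0\to x^*$, use \eqref{eq:G}, and let $\varrho\to0$.
\end{proof}

The next proposition says that a band of positive values of $\Psi$ carries no forward velocity in the limit.

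\begin{proposition}\label{prop:dead}
There are $\gamma,t_0>0$ such that $\bar w(x^*+t,\psi)=0$ for $0<t<t_0$ and $\psi<\gamma t^2$.
\end{proposition}

\begin{proof}
Let $b,\zeta_0,t_0>0$ be small constants, chosen in this order, and let $\gamma=b/g_*$ and $a\in(0,1]$. Write $g=p'(x^*+t)$. For $|\zeta|\le\zeta_0$ and $0\le t\le t_0$, define
\[
V=ae^t+\tfrac12g\zeta^2-b\big(|\zeta|^5+t|\zeta|^3\big),\qquad \Lambda=\gamma t^2-a\zeta_0+\int_0^\zeta V\,d\zeta' .
\]
We have $V\ge a+\frac18g_*\zeta^2$ and $|V_\zeta|\le3g_*|\zeta|$. Thus $W(x^*+t,\Lambda)=V^2$ defines a positive $C^2$ function on $\Lambda(t,-\zeta_0)\le\psi\le\Lambda(t,\zeta_0)$, and
\[
\tfrac12\big(W_x-\sqrt W\,W_{\psi\psi}+2g\big)=VV_t-\Lambda_tV_\zeta+g-V_{\zeta\zeta}.
\]
With constants independent of $a$,
\begin{gather*}
VV_t\ge a^2-C(a\zeta^2+\zeta^4),\qquad |\Lambda_tV_\zeta|\le6bt|\zeta|+C(a\zeta^2+\zeta^4),\\
g-V_{\zeta\zeta}=20b|\zeta|^3+6bt|\zeta| .
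\end{gather*}
Since $Ca\zeta^2\le a^2+C^2\zeta^4$, we get
\[
VV_t-\Lambda_tV_\zeta+g-V_{\zeta\zeta}\ge20b|\zeta|^3-C\zeta^4\ge0
\]
for $\zeta_0$ small.

It remains to check the boundary values. Let $V_0=\frac12g_*\zeta^2-b\zeta^5$. For $b$ small, Lemma \ref{lem:terminal} gives, for $0<\zeta\le\zeta_0$,
\begin{equation}\label{eq:strict}
\bar w\big(x^*,\tfrac16g_*\zeta^3\big)^{3/2}\le\tfrac18g_*^3\zeta^6-c\big(\tfrac16g_*\big)^3\zeta^9<V_0(\zeta)^3 .
\end{equation}
At $t=0$, we have $\Lambda\le0$ for $\zeta\le0$, while $\Lambda\le\frac16g_*\zeta^3$ and $V\ge V_0$ for $\zeta>0$. Hence $\bar w\le W$ on $x=x^*$. On the sides,
\[
\Lambda(t,\pm\zeta_0)\le\tfrac16g_*\zeta_0^3+Ct,\qquad V(t,\pm\zeta_0)\ge V_0(\zeta_0)-Ct .
\]
Since $\bar w$ is upper semicontinuous and nondecreasing in $\psi$, \eqref{eq:strict} shows that $\bar w\le W$ on the sides, for some $t_0$ independent of $a$.

Lemma \ref{lem:sub} now gives, at $\zeta=0$,
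\[
\bar w(x^*+t,\gamma t^2-a\zeta_0)\le a^2e^{2t}.
\]
We conclude by letting $a\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
Decrease $t_0$ so that $p'>0$ on $[x^*,x^*+t_0]$. Let $z\in(x^*,x^*+t_0)$ and $\psi_1=\frac14\gamma(z-x^*)^2$. By Proposition \ref{prop:dead}, there is $\varrho\in(0,\psi_1)$ such that
\begin{equation}\label{eq:slow}
u\le o(1)\quad\text{in }\{0\le y\le h_\nu,\ |x-z|\le\varrho,\ \Psi\le2\psi_1\}.
\end{equation}
By \eqref{eq:h}, there is a least $y_\nu\in(0,h_\nu)$ with $\Psi(z,y_\nu)=\psi_1$. From \eqref{eq:slow} we get
\[
\psi_1=\ep^{-1}\int_0^{y_\nu}u(z,y)\,dy\le o(1)\,y_\nu/\ep .
\]
Hence $y_\nu/\ep\to\infty$, and \eqref{eq:slow} gives the first assertion.

For the second, let $\phi=(x-z)^2+(\psi-\psi_1)^2$, and let $Z_\nu$ maximize $u-\phi$ on
\[
\{0\le y\le h_\nu,\ |x-z|\le\varrho,\ |\Psi-\psi_1|\le\varrho\}.
\]
The maximum is nonnegative, because $u(z,y_\nu)\ge0$. So \eqref{eq:slow} shows that $u\to0$ and $\phi\to0$ at $Z_\nu$. In particular, $Z_\nu$ is an interior point and $Z_\nu\to(z,0)$. Since $\Omega$ is bounded and $v=o(1)$, \eqref{eq:LPhi} gives $\cL\phi(Z_\nu)=o(1)$. Therefore
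\[
0\le\cL(u-\phi)(Z_\nu)=-\pa_xP(Z_\nu)+o(1),
\]
and the proof is complete.
\end{proof}

\end{document}
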